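\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\te}[1]{\mathrm{e}^{#1}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\WH}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\ve}{\varepsilon}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{As}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of the limit laws at buffer-overflow]{Buffer-overflows: a classification of the joint limit laws of undershoots and overshoots of reflected L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z(x)$ and $Z(x)$ be the undershoot and overshoot at the level $x$ of a non-lattice L\'evy process $X$ reflected at its infimum. Assuming only that $X$ has some positive jumps, we find necessary and sufficient conditions for $(z(x),Z(x))/a(x)$ to converge weakly, with a non-vanishing overshoot, for some monotone function $a$, and we identify all the limits. Only the scales $a(x)=1$ and $a(x)=x$ occur. The first includes critically loaded queues with finite variance, and the second gives a two-parameter family of beta--Pareto laws. In the Cram\'er case we show that the moment condition in the theorem of Mijatovi\'c and Pistorius can be weakened by a logarithmic factor, and by no more, even for the M/G/1 queue.
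\end{abstract}

\maketitle

\section{Introduction}

Suppose that jobs with independent sizes of law $F$ reach a server at the epochs of a Poisson process of rate $\lambda$, and that work is drained at unit speed. If this M/G/1 queue starts empty, its workload is
\begin{equation}\label{eq:Y}
Y(t)\doteq X(t)-\inf_{0\le s\le t}X(s),
\end{equation}
where $X(t)+t$ is the work received by time $t$. The same formula defines a queue driven by an arbitrary L\'evy process $X$. A buffer of size $x$ first overflows at $\tau(x)\doteq\inf\{t\ge0:Y(t)>x\}$. The free capacity just before that moment and the amount of work lost are
\[
z(x)\doteq x-Y(\tau(x)-),\qquad Z(x)\doteq Y(\tau(x))-x .
\]

Mijatovi\'c and Pistorius \cite{MP} proved that, for non-lattice $X$, the pair $(z(x),Z(x))$ converges weakly as $x\to\infty$ in two situations. One is $0<E[X(1)]<\infty$. The other, which is their main theorem, is that $X(1)$ has a finite mean and, for some $\gamma>0$,
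\begin{equation}\label{eq:MP}
E[\te{\gamma X(1)}]=1\qquad\text{and}\qquad E[|X(1)|\te{\gamma X(1)}]<\infty .
\end{equation}
This leaves open what happens under critical load, whether the two conditions in \eqref{eq:MP} are needed, and which laws can appear after rescaling. We answer these questions for every non-lattice L\'evy process.

Theorem~\ref{thm:1} says that $(z(x),Z(x))$ has a weak limit in exactly two cases. Either the ascending ladder height is proper and has a finite mean (put $\gamma=0$ then), or $E[\te{\gamma X(1)}]=1$ for some $\gamma>0$ and the tail of $\sup_tX(t)$ has a ratio limit property. In both cases the limit is
\begin{equation}\label{eq:intro1}
c_\gamma\,\WH V_\gamma(u)\,\nu(u+\td v)\,\td u,\qquad u,v>0,
\end{equation}
together with a possible atom at the origin. Here $\nu$ is the L\'evy measure, and $c_\gamma$, $\WH V_\gamma$ are defined in Section~\ref{sec:main}. So the first condition in \eqref{eq:MP} is necessary whenever $X$ drifts to $-\infty$. The second is not necessary, but it cannot simply be deleted. By Theorem~\ref{thm:2} it may be replaced by
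\begin{equation}\label{eq:log}
\int_{(x,\infty)}\te{\gamma y}\nu(\td y)=O\Big(\frac{\log x}{x}\Big),\qquad x\to\infty,
\end{equation}
and the result becomes false if the right-hand side is multiplied by any function tending to infinity.

Theorem~\ref{thm:3} treats an arbitrary norming function $a(x)\to\infty$. The pair $(z(x),Z(x))/a(x)$ can have a limit with non-vanishing overshoot if and only if the right tail of $\nu$ is regularly varying with some index $-\alpha<0$ and the ascending renewal function is regularly varying with some index $\beta<1$. The function $a$ must then be asymptotically linear, and
\begin{equation}\label{eq:intro2}
x^{-1}(z(x),Z(x))\Longrightarrow\big(B,\,B(R-1)\big).
\end{equation}
Here $B$ and $R$ are independent, $P(R>s)=s^{-\alpha}$ for $s\ge1$, and $B$ has the beta law with parameters $(1-\beta,\beta)$, which for $\beta=0$ means $B=1$.

Let us return to the M/G/1 queue, with finite mean job size $m$ and second moment $m_2\le\infty$. If $\lambda m=1$, the pair $(z(x),Z(x))$ converges if and only if $m_2<\infty$, and the limit is
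\[
\frac{2u}{m_2}\,F(u+\td v)\,\td u,\qquad u,v>0 .
\]
A limit with $a(x)\to\infty$ exists for this queue if and only if $1-F$ is regularly varying with index $-\alpha$, $\alpha\in[1,2)$, and then $\beta=\alpha-1$. If $\lambda m<1$, such a limit exists if and only if $1-F$ is regularly varying, and then $\beta=0$.

Several earlier results are close to ours. Under \eqref{eq:MP} the marginal limit of $Z(x)$ was found in \cite{MP2}. Doney and Griffin \cite{DG} proved that the height of an excursion of $Y$ has a tail of exponential type exactly when the supremum of $X$ does, and we use their theorem. For the unreflected process conditioned to pass a high level, see \cite{DK,GMS} in the Cram\'er and convolution equivalent cases, and \cite{DKM} for necessary and sufficient conditions within the subexponential class. Korshunov \cite{Korshunov} studied the supremum of a random walk with infinite tilted mean under a hypothesis of regular variation. First passage of reflected stable processes was solved explicitly by Kyprianou \cite{Kyprianou}, Baurdoux \cite{Baurdoux} and Kyprianou and Watson \cite{KW}. For $\beta>0$ the law in \eqref{eq:intro2} is the one given by \cite{KW}. Cui, Wu and Xu \cite{CWX} obtained scaling limits of high excursions for spectrally positive processes attracted to a stable law, and for processes with finite negative mean and a regularly varying tail. These correspond to special cases of the sufficiency half of Theorem~\ref{thm:3}. The main point of that theorem is the converse, in which nothing is assumed about $X$ or about the growth of $a$.

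Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} the proofs. One lemma, which concerns only the unreflected process, is proved in Appendix~\ref{app}.

\section{Joint limiting distributions}\label{sec:main}

Let $X$ be a L\'evy process with $X(0)=0$ and L\'evy measure $\nu$, and put $\ovl\nu(y)\doteq\nu((y,\infty))$. We assume throughout that $\nu((0,\infty))>0$, since otherwise $z(x)=Z(x)=0$ whenever $\tau(x)<\infty$. Then $\tau(x)$ has a finite mean for every $x>0$. We also assume that $X$ is \emph{non-lattice}, by which we mean only that it is not a compound Poisson process with values in some $h\mathbb Z$.

Let $H$ be the (possibly killed) ascending ladder height process. Its Laplace exponent and renewal measure are
\[
\phi(\theta)=\phi(0)+d_H\theta+\int_{(0,\infty)}(1-\te{-\theta y})\nu_H(\td y),\qquad
V(\td y)=\int_0^\infty P(H(t)\in\td y)\,\td t .
\]
We write $V(y)\doteq V([0,y])$, and $\ovl\nu_H$ for the tail of $\nu_H$. The corresponding objects for $-X$ carry a hat. As usual, one ladder process is weak and the other strict if $X$ is compound Poisson, and the normalisation is such that $E[\te{\ii\theta X(t)}]=\exp(-t\phi(-\ii\theta)\WH\phi(\ii\theta))$; see \cite[Ch.~VI]{Bertoin}. Finally let
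\[
p(y)\doteq P\Big(\sup_{t\ge0}X(t)>y\Big),\quad y\in\RR,\qquad\quad
\WH V_\gamma(u)\doteq\int_{[0,u]}\te{\gamma(u-y)}\WH V(\td y),\quad u,\gamma\ge0 .
\]

\begin{As}\label{A}
$\phi(0)=0$ and $\phi'(0)=E[H(1)]<\infty$. In this case set $\gamma\doteq0$ and $c_\gamma\doteq1/\phi'(0)$.
\end{As}

\begin{As}\label{B}
There is $\gamma>0$ such that $E[\te{\gamma X(1)}]=1$ and
\begin{equation}\label{eq:ratio}
\lim_{x\to\infty}p(x+y)/p(x)=\te{-\gamma y}\qquad\text{for all }y>0 .
\end{equation}
In this case set $c_\gamma\doteq\gamma/\phi(0)$.
\end{As}

\begin{Thm}\label{thm:1}
The pair $(z(x),Z(x))$ converges weakly in $[0,\infty)^2$ as $x\to\infty$ if and only if As.~\ref{A} or As.~\ref{B} holds. The limit law is
\begin{equation}\label{eq:limit}
\Psi_\infty(\td u,\td v)=c_\gamma\Big(d_H\,\delta_{(0,0)}(\td u,\td v)+\I_{\{u,v>0\}}\WH V_\gamma(u)\,\nu(u+\td v)\,\td u\Big).
\end{equation}
\end{Thm}

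The next result gives the optimal bound on the tail of $\nu$ under which \eqref{eq:ratio} is automatic.

\begin{Thm}\label{thm:2}
{\rm(i)} If $E[\te{\gamma X(1)}]=1$ for some $\gamma>0$ and \eqref{eq:log} holds, then As.~\ref{B} holds, so that $(z(x),Z(x))$ converges weakly to $\Psi_\infty$.

\noindent{\rm(ii)} Let $g:[3,\infty)\to[1,\infty)$ tend to infinity. There is an M/G/1 queue with $X(1)$ non-lattice, $E[\te{X(1)}]=1$,
\[
\int_{(x,\infty)}\te{y}\nu(\td y)\le g(x)\frac{\log x}{x}\quad(x\ge3)
\qquad\text{and}\qquad
\int_{[3,\infty)}\frac{y\,\te{y}}{g(y)\log y}\,\nu(\td y)<\infty,
\]
for which $z(x_j)+Z(x_j)\to\infty$ in probability along some sequence $x_j\to\infty$.
\end{Thm}

It remains to consider norming functions that tend to infinity.

\begin{As}\label{C}
The functions $\ovl\nu$ and $V$ are regularly varying at infinity, with indices $-\alpha\in(-\infty,0)$ and $\beta\in[0,1)$ respectively.
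\end{As}

\begin{Thm}\label{thm:3}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some positive function $a(x)\to\infty$, the pair $(z(x),Z(x))/a(x)$ converges weakly in $[0,\infty)^2$ to a limit $(U,W)$ with $P(W>0)>0$.
\item[(b)] As.~\ref{C} holds.
\end{enumerate}
In this case $a(x)/x$ has a limit in $(0,\infty)$, and \eqref{eq:intro2} holds. For $\beta>0$ one has $\beta\le\alpha\le\beta+1$, and the limit in \eqref{eq:intro2} has the density
\begin{equation}\label{eq:density}
\frac{\alpha\sin(\pi\beta)}{\pi}\,\frac{u^{\alpha-\beta}(1-u)^{\beta-1}}{(u+v)^{\alpha+1}},\qquad 0<u<1,\quad v>0 .
\end{equation}
\end{Thm}

\noindent{\bf Remarks.} (i) No limit exists if $a(x)\to0$, since $(z(x),Z(x))$ would then converge to the origin, contrary to Theorem~\ref{thm:1}. So Theorems~\ref{thm:1} and~\ref{thm:3} cover all monotone $a$, and indeed all $a$ with a limit in $[0,\infty]$.

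\noindent(ii) As.~\ref{A} holds if $0<E[X(1)]<\infty$, which is the case of \cite[Thm.~1]{MP}. It also holds if $X(1)$ has zero mean and finite variance; an integral test on $\nu$ for the general zero-mean case is given in \cite{DM}. Condition \eqref{eq:log} follows from $\int_{[3,\infty)}\te{\gamma y}(y/\log y)\,\nu(\td y)<\infty$, and hence from \eqref{eq:MP}. Thus Theorem~\ref{thm:2}(i) contains \cite[Thm.~2]{MP}.

\noindent(iii) If $X$ drifts to $-\infty$, then $V$ is bounded and As.~\ref{C} only asks that $\ovl\nu$ be regularly varying with a negative index. So every pair $(\alpha,0)$ with $\alpha>0$ occurs in Theorem~\ref{thm:3}. Every pair with $0<\beta<1$ and $\beta\le\alpha\le\beta+1$ is realised by a strictly stable process.

\noindent(iv) For the M/G/1 queue with $\lambda m\le1$ one may take $\WH V(y)=y$. Then $\phi(0)=1-\lambda m$, $d_H=0$ and $\ovl\nu_H(y)=\lambda\int_y^\infty(1-F(s))\,\td s$. With Karamata's theorems this gives the statements in the Introduction.

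\noindent(v) We do not treat different norming functions for $z(x)$ and $Z(x)$. Also, \eqref{eq:log} is optimal as a bound on the size of the tail, but we do not claim that it is equivalent to \eqref{eq:ratio}.

\section{Proofs}\label{sec:proofs}

\subsection{Setting}\label{sub:setting}
Put $\xi(x)\doteq(z(x),Z(x))$, $J(x)\doteq z(x)+Z(x)$ and $\mu(x)\doteq E[\tau(x)]$. Let $X^*(t)\doteq\sup_{s\le t}X(s)$ and
\[
T(y)\doteq\inf\{t\ge0:X(t)>y\},\qquad\WH T(y)\doteq\inf\{t\ge0:X(t)<-y\}.
\]
The letters $c,C$ denote positive constants that may change from line to line. The basic theorems on regular variation \cite[Ch.~1]{BGT} are used freely.

We recall some consequences of the Wiener--Hopf factorisation and duality \cite[Ch.~VI]{Bertoin}. They hold equally for $-X$. First,
\begin{gather}
\int_0^\infty P\big(X^*(t)\in\td s,\ X^*(t)-X(t)\in\td w\big)\,\td t=V(\td s)\WH V(\td w),\label{eq:WH}\\
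\int_0^\infty\te{-qt}P(Y(t)\le y)\,\td t=\int_0^\infty\te{-qt}P(X^*(t)\le y)\,\td t=k_qV_q(y),\label{eq:WHq}
\end{gather}
where $k_q>0$ does not depend on $y$ and $V_q(y)\uparrow V(y)$ as $q\downarrow0$. Either $\phi(0)=0$ and $p\equiv1$, or $\phi(0)>0$ and $X^*(\infty)$ has the law $\phi(0)V$. We have $V([y,y+b])\le V(b)$, so $V$ is subadditive. Moreover $V(b)$ is comparable to $1/\phi(1/b)$, which gives (see \cite[Prop.~III.1]{Bertoin})
\begin{equation}\label{eq:I}
\frac{cb}{I(b)}\le V(b)\le\frac{Cb}{I(b)},\qquad I(b)\doteq d_H+\int_0^b\big(\phi(0)+\ovl\nu_H(s)\big)\,\td s .
\end{equation}
The function $I$ is concave, and $I'$ denotes its right derivative. Vigon's identity \cite{Vigon} reads
\begin{equation}\label{eq:vigon}
\ovl\nu_H(y)=\int_{[0,\infty)}\ovl\nu(y+w)\WH V(\td w),\qquad y>0 .
\end{equation}
It shows that, for $\gamma>0$, the function $\te{\gamma y}$ is integrable over $(1,\infty)$ for $\nu$ if and only if it is for $\nu_H$. In that case $E[\te{\theta X(t)}]=\exp(-t\phi(-\theta)\WH\phi(\theta))$ for $0\le\operatorname{Re}\theta\le\gamma$, by analytic continuation. Hence
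\begin{equation}\label{eq:root}
E[\te{\gamma X(1)}]=1\quad\Longleftrightarrow\quad\phi(-\gamma)=0\qquad(\gamma>0).
\end{equation}
If $\gamma\ge0$ and $\phi(-\gamma)=0$, the subordinator with exponent $\phi(\cdot-\gamma)$ is non-lattice. Indeed, $\phi(-\gamma-\ii\theta)=0$ gives $E[\te{(\gamma+\ii\theta)X(t)}]=E[\te{\gamma X(t)}]$, and so $\te{\ii\theta X(t)}=1$ a.s.\ for every $t$.

Call a level $y>0$ \emph{ordinary} for a c\`adl\`ag path started at $0$ if the first-passage time is continuous at $y$ as a function of the level, and $y$ is neither the supremum of the path nor an endpoint of a jump. All but countably many levels are ordinary. At an ordinary level that is passed, the undershoot and overshoot are continuous in the level and, for the Skorokhod topology, in the path (cf.\ \cite[Sec.~VI.2]{JS}). By Fubini's theorem, for any c\`adl\`ag process Lebesgue-almost every level is a.s.\ ordinary.

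\subsection{First passage of $X$}
For $y\ge0$ let $Q_y$ be the (possibly defective) law of $(y-X(T(y)-),\,X(T(y))-y)$ on $\{T(y)<\infty\}$, and let $K_y$ be its second marginal. The compensation formula and \eqref{eq:WH} give the following marginal of the quintuple law of \cite{DK}:
\begin{equation}\label{eq:Q}
Q_y(\td u,\td v)=\int_{[0,y]}V(\td s)\,\WH V(\td u-(y-s))\,\nu(u+\td v),\qquad v>0 .
\end{equation}
Thus $K_y((v,\infty))=\int_{[0,y]}\ovl\nu_H(y-s+v)V(\td s)$. Together with \eqref{eq:vigon} this yields
\begin{equation}\label{eq:chi}
K_y((v,\infty))\le V(y)\ovl\nu_H(v),\qquad V(y)\WH V(y)\ovl\nu(2y)\le V(y)\ovl\nu_H(y)\le1 .
\end{equation}

\begin{Lemma}\label{lem:X}
For $y,b>0$ and $w\ge0$,
\[
P\big(\WH T(w)<T(y)\big)\le\frac{V(y)}{V(y+w)},\qquad K_y([0,b])\le\frac{V([y,y+2b])}{V(b)} .
\]
\end{Lemma}

\begin{proof}
Let $e_q$ be an independent exponential time of rate $q$. The Markov property at $\WH T(w)$ gives
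\[
P(X^*(e_q)\le y)\ge P\big(\WH T(w)<T(y)\wedge e_q\big)\,P(X^*(e_q)\le y+w).
\]
Use \eqref{eq:WHq} and let $q\downarrow0$. The second bound follows from the Markov property of $H$ at its first passage over $y$, because $H$ and $X$ have the same overshoot.
\end{proof}

The following lemma is proved in Appendix~\ref{app}.

\begin{Lemma}\label{lem:app}
{\rm(i)} If $E[\te{\gamma X(1)}]=1$ for some $\gamma>0$, then \eqref{eq:log} implies \eqref{eq:ratio}.

\noindent{\rm(ii)} Let As.~\ref{C} hold with $\beta>0$. Then $\WH\beta\doteq\alpha-\beta\in[0,1]$, and there are $t_x>0$ such that $X(t_x)/x$ converges weakly, as $x\to\infty$, to the strictly stable law with characteristic exponent $(-\ii\theta)^\beta(\ii\theta)^{\WH\beta}$.
\end{Lemma}

\subsection{Regeneration and occupation measure of $Y$}
Let $X'(t)\doteq X(\tau(x)+t)-X(\tau(x))$. This is a copy of $X$ independent of the past. Denote its passage times by $T'$ and $\WH T'$, and put
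\[
\sigma(x)\doteq\tau(x)+\WH T'(x+Z(x)),\qquad r(x,y)\doteq P\big(\tau(x+y)<\sigma(x)\big),\quad y\ge0 .
\]
On $[\tau(x),\sigma(x))$ the process $Y$ has the increments of $X$, and $Y(\sigma(x))=0$ if $\sigma(x)<\infty$. The time $\sigma(x)$ ends the first excursion of $Y$ with height greater than $x$. So if $N(x)$ is the It\^o measure of the set of such excursions, then $r(x,y)=N(x+y)/N(x)$. In particular $r(x,y+y')=r(x,y)r(x+y,y')$. In this notation, Doney and Griffin \cite[Thm.~1.1]{DG} proved that for every L\'evy process and every $\gamma>0$,
\begin{equation}\label{eq:DG}
\text{\eqref{eq:ratio} holds}\quad\Longleftrightarrow\quad\lim_{x\to\infty}r(x,y)=\te{-\gamma y}\ \text{ for all }y>0 .
\end{equation}

\begin{Lemma}\label{lem:reg}
Let $x,y>0$.

\noindent{\rm(i)} $r(x,y)\ge\mu(x)/\mu(x+y)$ and $r(x,y)P(z(x+y)\ge y)\ge P(Z(x)>y)$.

\noindent{\rm(ii)} For every Borel set $A\subset[0,\infty)$,
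\[
0\le r(x,y)P(Z(x+y)\in A)-P\big(Z(x)-y\in A\setminus\{0\}\big)\le E\big[K_{y-Z(x)}(A);\,Z(x)\le y\big].
\]
{\rm(iii)} For fixed $y$ and bounded measurable $h\ge0$, as $x\to\infty$,
\begin{align*}
r(x,y)&=E[p(y-Z(x))]+o(1),\\
r(x,y)E[h(\xi(x+y))]&\ge E\big[Q_{y-Z(x)}(h);\,Z(x)<y\big]-o(1).
\end{align*}
\end{Lemma}

\begin{proof}
Let $S\doteq\{\tau(x+y)<\sigma(x)\}$. Off $S$, the process $Y$ starts afresh from $0$ at the time $\sigma(x)\in[\tau(x),\tau(x+y))$. Hence $\mu(x+y)\ge\mu(x)+(1-r(x,y))\mu(x+y)$, and $\xi(x+y)$ is independent of $S$:
\[
r(x,y)E[h(\xi(x+y))]=E[h(\xi(x+y));S].
\]
On $\{Z(x)>y\}$ the event $S$ occurs, and
\begin{equation}\label{eq:shift}
\xi(x+y)=(z(x)+y,\,Z(x)-y).
\end{equation}
On $\{Z(x)\le y\}$ it occurs if and only if $T'(y-Z(x))<\WH T'(x+Z(x))$. In that case $Z(x+y)$ is the overshoot of $X'$ at the level $y-Z(x)$, and if $Z(x)<y$ the undershoots agree as well. This proves (i) and (ii). It also proves (iii), because
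\[
\sup_{0\le s\le y}P\big(\WH T(x)<T(s)<\infty\big)\le\min\big\{P(\WH T(x)<T(y)),\,p(x)\big\}\longrightarrow0 .
\]
Indeed, the first term in the minimum tends to $0$ if $p\equiv1$, and the second does otherwise.
\end{proof}

Define
\[
G_x(A)\doteq E\int_0^{\tau(x)}\I_{\{x-Y(t)\in A\}}\,\td t,\qquad O_x(y)\doteq G_x([x-y,x]).
\]
The measure $G_x$ lives on $[0,x]$ and has mass $\mu(x)$. By the compensation formula,
\begin{equation}\label{eq:comp}
P(z(x)\in\td u,\,Z(x)\in\td v)=G_x(\td u)\,\nu(u+\td v),\qquad v>0 .
\end{equation}
In particular,
\begin{equation}\label{eq:comp2}
G_x(A)\,\ovl\nu(s)=P(z(x)\in A,\,J(x)>s)\ \text{ for }A\subset[0,s],\qquad\text{and}\qquad\mu(x)\ovl\nu(x)\le1 .
\end{equation}

\begin{Lemma}\label{lem:occ}
{\rm(i)} For $0\le b'<b\le x$,
\[
\Big(1-\frac{V(b)}{V(x)}\Big)G_x([b',b])\le V(b-b')\WH V(b),\qquad
\Big(1-\frac{V(x)}{V(2x)}\Big)\mu(x)\le V(x)\WH V(2x).
\]
{\rm(ii)} There is a measurable function $\kappa$ such that, for all $x,y>0$,
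\[
0\le\kappa(x)V(y)-O_x(y)\le V(y)\,E\big[\WH V\big([Y(\tau(x))-y,\,Y(\tau(x))]\big)\big].
\]
\end{Lemma}

\begin{proof}
(i) Stop $Y$ when $x-Y$ first enters $[b',b]$, say at the point $y$. From then on $Y$ moves like a copy of $X$ up to the time $T(y)\wedge\WH T(x-y)$ of that copy. By \eqref{eq:WH}, the mean time that $x-Y$ spends in $[b',b]$ during this period is at most
\[
\iint\I_{\{s\le y,\ y-s+w\in[b',b]\}}V(\td s)\WH V(\td w)\le V(b-b')\WH V(b).
\]
The period ends either with an overflow or with $Y=0$. By Lemma~\ref{lem:X} the latter has probability at most $P(\WH T(x-b)<T(b))\le V(b)/V(x)$. Hence $G_x([b',b])\le V(b-b')\WH V(b)+G_x([b',b])V(b)/V(x)$.

For the second bound, cut the path of $X$ into independent pieces, each of which ends when its increment leaves $[-x,x]$. By \eqref{eq:WH} a piece has mean duration at most $V(x)\WH V(2x)$. It exits upwards with probability at least $1-V(x)/V(2x)$, and in that case an overflow has occurred by its end. Now apply Wald's identity.

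(ii) Regeneration at $\sigma(x)$ and \eqref{eq:WHq} give
\[
E\int_0^{\sigma(x)}\te{-qt}\I_{\{Y(t)\le y\}}\,\td t=\big(1-E[\te{-q\sigma(x)}]\big)k_q\,V_q(y).
\]
As $q\downarrow0$, the left-hand side increases to $O_x(y)$ plus the mean time spent by $Y$ in $[0,y]$ between $\tau(x)$ and $\sigma(x)$. Given $Y(\tau(x))=w$, the latter is at most $V(y)\WH V([w-y,w])\le V(y)\WH V(y)$, by \eqref{eq:WH} for $-X$. So the factor in front of $V_q(y)$, which does not depend on $y$, has a finite limit $\kappa(x)$, and the claim follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}}

\subsubsection{Proof of Theorem~\ref{thm:1}, sufficiency}
Under either assumption,
\[
\frac1{c_\gamma}=d_H+\int_0^\infty\te{\gamma s}\ovl\nu_H(s)\,\td s<\infty ;
\]
for $\gamma>0$ this is \eqref{eq:root}. By \eqref{eq:vigon} and Fubini's theorem, $\Psi_\infty$ is therefore a probability law, and its second coordinate $W$ satisfies
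\begin{equation}\label{eq:W}
P(W>v)=c_\gamma\te{-\gamma v}\int_v^\infty\te{\gamma s}\ovl\nu_H(s)\,\td s,\qquad E[\te{-\theta W}]=\frac{c_\gamma\phi(\theta)}{\gamma+\theta}.
\end{equation}
We first show that, as $x\to\infty$,
\begin{equation}\label{eq:first}
Z(x)\Longrightarrow W\qquad\text{and}\qquad r(x,y)\to\te{-\gamma y}=E[p(y-W)],\quad y>0 .
\end{equation}

Under As.~\ref{B}, \eqref{eq:DG} and Lemma~\ref{lem:reg}(iii) show that the sum of $Z(x)$ and an independent copy of $X^*(\infty)$ converges weakly to the exponential law of rate $\gamma$. Since $E[\te{-\theta X^*(\infty)}]=\phi(0)/\phi(\theta)$, taking Laplace transforms gives \eqref{eq:first}.

Under As.~\ref{A} we have $p\equiv1$, so $r(x,y)\to1$. Also $V(x)\sim x/\phi'(0)$. Hence \eqref{eq:comp} and Lemma~\ref{lem:occ}(i) give, for all large $x$ and all $v\ge1$,
\[
P(Z(x)>v)\le3V(1)\sum_{j\ge0}\WH V(j+1)\,\ovl\nu(j+v)+3V(x)\WH V(2x)\,\ovl\nu(x/2).
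\]
Now $\int_0^\infty\WH V(u)\ovl\nu(u)\,\td u=\int_0^\infty\ovl\nu_H(s)\,\td s<\infty$, and $\WH V$ is subadditive. So the series is finite and tends to $0$ as $v\to\infty$, while the last term is at most $C\int_{x/4}^{x/2}\WH V(u)\ovl\nu(u)\,\td u\to0$. Thus $Z(x)$ is tight as $x\to\infty$. By the renewal theorem for non-lattice subordinators with finite mean \cite{BHS}, $K_s$ converges weakly to the law of $W$ as $s\to\infty$. For bounded continuous $h\ge0$, Lemma~\ref{lem:reg}(iii) gives
\[
\liminf_{x\to\infty}E[h(Z(x))]\ge\inf_{s\ge y/2}K_s(h)\cdot\liminf_{x\to\infty}P(Z(x)\le y/2).
\]
The right-hand side tends to $E[h(W)]$ as $y\to\infty$, which proves \eqref{eq:first}.

We pass to the joint law. For almost every $y>0$ we have $P(W=y)=0$ and, a.s.\ on $\{W<y\}$, the level $y-W$ is a.s.\ ordinary for $X$. For such $y$ and every bounded continuous $h\ge0$ on $[0,\infty)^2$, Lemma~\ref{lem:reg}(iii) and \eqref{eq:first} yield
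\[
\liminf_{x\to\infty}E[h(\xi(x))]\ge\Lambda_y(h),\qquad\text{where }\Lambda_y\doteq\te{\gamma y}E[Q_{y-W};\,W<y].
\]
For the same $y$, the measure $\Lambda_y$ does not charge $\{u>0,\,v=0\}$. By \eqref{eq:W}, the convolution of $V$ with the law of $W$ is $c_\gamma\te{-\gamma s}\td s$. So \eqref{eq:Q} shows that on $\{v>0\}$
\[
\Lambda_y(\td u,\td v)=c_\gamma\int_0^y\td s\,\te{\gamma s}\,\WH V(\td u-s)\,\nu(u+\td v),
\]
which increases to $c_\gamma\WH V_\gamma(u)\nu(u+\td v)\,\td u$ as $y\to\infty$. The total mass of $\Lambda_y$ is $1-\te{\gamma y}P(W>y)$, and this tends to $1$ by \eqref{eq:W}. Hence $\Lambda_y\to\Psi_\infty$ in total variation along these $y$. We conclude that $\liminf E[h(\xi(x))]\ge\Psi_\infty(h)$ for all such $h$, which is weak convergence.\qed

\subsubsection{Proof of Theorem~\ref{thm:1}, necessity}
Suppose that $\xi(x)\Rightarrow(U,W)$.

If $\phi(0)=0$ and $\phi'(0)=\infty$, then $K_s([0,b])\to0$ as $s\to\infty$ for each $b$, by Blackwell's theorem and Lemma~\ref{lem:X}. Since $r(x,y)\to1$, Lemma~\ref{lem:reg}(ii) gives
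\[
P(W<b)\le P(W\ge y/2)+\sup_{s\ge y/2}K_s([0,b])\qquad\text{for all }y>0 .
\]
So $P(W<b)=0$ for all $b$, which is absurd. Thus $\phi(0)=0$ implies As.~\ref{A}.

Let $\phi(0)>0$, and take $W$ independent of $X$. By Lemma~\ref{lem:reg}(iii), $r(x,y)$ converges to $\varrho(y)\doteq P(W+X^*(\infty)>y)$ at the continuity points of $\varrho$. The function $\varrho$ is positive and right-continuous, and it tends to $0$. It inherits from $r$ the relation $\varrho(y+y')=\varrho(y)\varrho(y')$. Hence $\varrho(y)=\te{-\gamma y}$ for some $\gamma\in(0,\infty)$, and \eqref{eq:ratio} follows from \eqref{eq:DG}.

By Lemma~\ref{lem:reg}(i), $\te{\gamma y}P(W>y)\le P(U\ge y)\to0$ as $y\to\infty$. Therefore $(\gamma-\theta)E[\te{\theta W}]\to0$ as $\theta\uparrow\gamma$. For $0<\theta<\gamma$,
\[
\phi(0)\int_0^\infty\te{-t\phi(-\theta)}\td t=E[\te{\theta X^*(\infty)}]=\frac{\gamma}{(\gamma-\theta)E[\te{\theta W}]}.
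\]
This is finite and tends to infinity as $\theta\uparrow\gamma$. So $\phi(-\gamma)=0$ by monotone convergence, and \eqref{eq:root} gives As.~\ref{B}.\qed

\subsubsection{Proof of Theorem~\ref{thm:2}}
Part (i) follows from Lemma~\ref{lem:app}(i) and Theorem~\ref{thm:1}.

For (ii), put $n_0\doteq1$. For $j\ge1$ choose successively irrational numbers $n_j>n_{j-1}+2$ so large that $q_j\doteq2n_{j-1}(\log n_j)/n_j$ satisfies $q_1\le1/4$, $q_j\le q_{j-1}/2$ for $j\ge2$, and
\[
4q_j\le\inf_{3\le x\le n_j}g(x)\frac{\log x}{x},\qquad 2^jn_{j-1}\le g(n_j),\qquad j\,\te{2+2n_{j-1}}\le n_j .
\]
This is possible because $g\ge1$, $g\to\infty$, and $(\log x)/x$ decreases to $0$ on $[3,\infty)$. Let $q_0\doteq1-\sum_{j\ge1}q_j$, and let $X(t)+t$ be the compound Poisson process with L\'evy measure
\[
\nu\doteq\sum_{j\ge0}\frac{q_j}{\te{n_j}-1}\,\delta_{n_j}.
\]
Then $\nu$ has mass at most $1$, $X(1)$ is non-lattice and $E[\te{X(1)}]=1$. For $n_{j-1}\le x<n_j$ we have $\int_{(x,\infty)}\te{y}\nu(\td y)\le4q_j$. The second integral in the statement is at most $\sum_{j\ge1}4n_{j-1}/g(n_j)<\infty$. So both required bounds hold.

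Fix $j\ge1$ and call a jump \emph{large} if its size is at least $n_j$. Let $X_j$ be $X$ with its large jumps removed, and put $\delta\doteq q_j/n_{j-1}=2(\log n_j)/n_j\le1$. Since $\te{(1+\delta)y}-1\le(1+\delta)\te{\delta y}(\te{y}-1)$,
\[
\int_{(0,n_j)}(\te{(1+\delta)y}-1)\,\nu(\td y)\le(1+\delta)\te{q_j}(1-q_j)\le1+\delta .
\]
So $\te{(1+\delta)X_j}$ is a supermartingale, and $P(\sup_tX_j(t)>y)\le\te{-(1+\delta)y}$.

The mean number of arrivals before the first large jump is at most $\te{n_j}/q_j\le n_j\te{n_j}$. A busy period opened by one of them starts at a height of at most $n_{j-1}$. Hence the probability that $Y$ passes $x_j\doteq n_j-1$ before the first large jump is at most
\[
n_j\te{n_j}\,\te{-(1+\delta)(n_j-1-n_{j-1})}\le\te{2+2n_{j-1}}/n_j\le1/j .
\]
Otherwise the overflow is caused by that jump. Thus $P(J(x_j)\ge n_j)\ge1-1/j$.\qed

\subsubsection{Proof of Theorem~\ref{thm:3}, (a) implies (b)}
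We show in turn that $a$ changes slowly, that $\ovl\nu$ is regularly varying, that $a$ is asymptotically linear, and that $V$ is regularly varying.

\smallskip
\noindent\emph{Step 1: $a(n+1)/a(n)\to1$ along the integers.}
By Lemma~\ref{lem:reg}(ii) and \eqref{eq:chi},
\[
r(n,1)P(Z(n+1)>v_n)-P(Z(n)>v_n+1)\to0\qquad\text{whenever }v_n\to\infty .
\]
Take a subsequence along which $r(n,1)\to r_*$ and $a(n+1)/a(n)\to A\in[0,\infty]$. By Lemma~\ref{lem:reg}(iii), $r_*\ge p(1)>0$. Suppose that $A\in\{0,\infty\}$, and let $v_n=s\max\{a(n),a(n+1)\}$, where $s>0$ and $P(W>s)>0$. Then one term above tends to $0$ and the other does not, a contradiction. So $0<A<\infty$, and $v_n=sa(n)$ gives $r_*P(AW>s)=P(W>s)$ for almost all $s>0$. Letting $s\downarrow0$ we find $r_*=1$. Hence $AW$ and $W$ have the same law, and $A=1$.

\smallskip
\noindent\emph{Step 2: $\ovl\nu$ is regularly varying.}
The argument is classical, cf.\ \cite[Sec.~VIII.8]{Feller}. Choose $s_0>0$ with $P(U=s_0)=0$ and $P(U<s_0<U+W)>0$. By \eqref{eq:comp2},
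\begin{equation}\label{eq:h}
G_x([0,s_0a(x)])\,\ovl\nu(sa(x))\longrightarrow h(s)\doteq P(U\le s_0,\,U+W>s)
\end{equation}
at all continuity points $s>s_0$ of $h$. Fix such a point $s_1$ with $h$ positive near $s_1$. By Step 1 there are integers $n(y)\to\infty$ with $s_1a(n(y))\sim y$ as $y\to\infty$. Since $\ovl\nu$ is monotone, it follows that $\ovl\nu(sy)/\ovl\nu(y)\to h(ss_1)/h(s_1)$ for all but countably many $s\ge1$. The limit is positive for $s$ near $1$ and tends to $0$ as $s\to\infty$. Thus $\ovl\nu$ is regularly varying with an index $-\alpha<0$, and $h$ is a positive multiple of $s^{-\alpha}$ on $(s_0,\infty)$. Moreover,
\begin{equation}\label{eq:lower}
\liminf_{x\to\infty}G_x([0,s_0a(x)])\,\ovl\nu(a(x))>0 .
\end{equation}

Let $u_*\in[0,\infty]$ be the essential supremum of $U$ on $\{W>0\}$. If $u_*=0$, then $s_0$ can be taken arbitrarily small, and $h(s)=P(W>s)$ for $s>s_0$. This would make $P(W>s)$ a positive multiple of $s^{-\alpha}$ on all of $(0,\infty)$, which is impossible. Hence $u_*>0$. Since $z(x)\le x$, we also have
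\begin{equation}\label{eq:upper}
\limsup_{x\to\infty}a(x)/x\le1/u_* .
\end{equation}

\smallskip
\noindent\emph{Step 3: $u_*<\infty$.}
Suppose not. Then $a(x)=o(x)$ by \eqref{eq:upper}. For large $b$, Step 1 provides an integer $n=n(b)$ with $s_0a(n)\le b\le2s_0a(n)$, and $n/b\to\infty$ as $b\to\infty$. By \eqref{eq:lower}, Lemma~\ref{lem:occ}(i), \eqref{eq:chi} and \eqref{eq:I},
\[
1-\frac{V(b)}{V(n)}\le CV(b)\WH V(b)\ovl\nu(b)\le CV(b)\ovl\nu_H(b)\le C\frac{bI'(b)}{I(b)}.
\]
On the other hand, \eqref{eq:I} and $I(n)\le I(b)+nI'(b)$ give
\[
\frac{V(b)}{V(n)}\le C\Big(\frac bn+\frac{bI'(b)}{I(b)}\Big).
\]
Adding the two inequalities shows that $bI'(b)/I(b)\ge\delta$ for some $\delta>0$ and all large $b$. Integrating, and using \eqref{eq:I} again, we obtain
\begin{equation}\label{eq:sublinear}
V(x)/V(b)\le C(x/b)^{1-\delta}\qquad\text{for all large $b$ and all $x\ge b$.}
\end{equation}

This says that small overshoots of $X$ are rare. To transfer it to $Y$, note that $\mu(x)\le1/\ovl\nu(x)$ grows at most polynomially. So there are a constant $C_0$ and arbitrarily large $x$ with $\mu(2x)\le C_0\mu(x)$. For these $x$, Lemma~\ref{lem:reg}(i) gives $r(x,y)\ge1/C_0$ for all $y\le x$. Choose $M$ with $P(W<M)>1/2$, and put $b\doteq M\sup_{[x,2x]}a$. Then $b\to\infty$, $b=o(x)$, and $P(Z(x+y)\le b)\ge1/2$ for all $y\le x$ once $x$ is large. Integrate Lemma~\ref{lem:reg}(ii), with $A=[0,b]$, over $y\in(0,x)$. By Lemma~\ref{lem:X} and \eqref{eq:sublinear},
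\[
\frac{x}{2C_0}\le b+\int_0^xK_y([0,b])\,\td y\le b+\frac{2b\,V(x+2b)}{V(b)}=o(x).
\]
This is a contradiction.

\smallskip
\noindent\emph{Step 4: $a(x)\sim x/u_*$.}
We claim that
\begin{equation}\label{eq:growth}
a(x+ya(x))\ge\big(1+y/u_*-o(1)\big)\,a(x),\qquad\text{uniformly in }y\in[0,1].
\end{equation}
Let $x_n\to\infty$, $y_n\to y$ in $[0,1]$ and $x_n'\doteq x_n+y_na(x_n)$, and suppose that $a(x_n')/a(x_n)\to A<\infty$. Fix $u\in(0,u_*)$. By \eqref{eq:comp} and the regular variation of $\ovl\nu$,
\[
P\big(z(x)>ua(x),\,Z(x)>2a(x)\big)\ge c\,P\big(z(x)>ua(x),\,Z(x)>0\big),
\]
and the right-hand side stays away from $0$ as $x\to\infty$. By \eqref{eq:shift}, the probability that $z(x_n')>(u+y_n)a(x_n)$ and $Z(x_n')>a(x_n)$ also stays away from $0$. Since $\xi(x_n')/a(x_n)\Rightarrow A(U,W)$, we get $Au_*\ge u+y$. Letting $u\uparrow u_*$ proves \eqref{eq:growth}.

Given $\ve>0$, take $x_0$ large and define $x_{k+1}\doteq x_k+a(x_k)$. Summing \eqref{eq:growth} along this sequence gives
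\[
a(x)\ge(x-x_0)/u_*-\ve x_{k+1},\qquad x\in[x_k,x_{k+1}].
\]
By \eqref{eq:upper}, $x_{k+1}\le(1+2/u_*)x$ here. So $\liminf a(x)/x\ge1/u_*$, as required.

\smallskip
\noindent\emph{Step 5: $V$ is regularly varying.}
We may now take $a(x)=x$. By \eqref{eq:lower} and \eqref{eq:chi}, for large $x$,
\begin{equation}\label{eq:mu}
\mu(x)\ovl\nu(x)\ge c\qquad\text{and}\qquad\mu(x)\ge cV(x)\WH V(x).
\end{equation}
We shall read off $V$ from Lemma~\ref{lem:occ}(ii). To control the error there, we randomise the level. Let $\Theta$ be uniform on $[1,2]$ and independent of everything else, and put
\[
\ovl O_x(y)\doteq E[O_{\Theta x}(y)],\qquad\ovl\kappa(x)\doteq E[\kappa(\Theta x)],\qquad w_x\doteq Y(\tau(\Theta x)).
\]
Lemma~\ref{lem:occ}(ii) with $y=x$ gives $\kappa(x)\ge\mu(x)/V(x)$. Hence
\begin{equation}\label{eq:kappa}
\ovl\kappa(x)\ge\frac{\mu(x)}{2V(x)}\ge c\WH V(x).
\end{equation}
Take $s>1$ with $P(U+W=s)=0$. By \eqref{eq:comp2}, $\ovl\nu(sx)O_x(\delta x)=P(z(x)\ge(1-\delta)x,\,J(x)>sx)$. So $\ovl\nu(x)O_x(\delta x)$, which is at most $1$, converges for all but countably many $\delta\in(0,1)$. By bounded convergence,
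\[
D(\delta)\doteq\lim_{x\to\infty}\ovl\nu(x)\ovl O_x(\delta x)\quad\text{exists for every }\delta\in(0,1).
\]

Next, $w_x/x\Rightarrow\Theta(1+W)$, and this limit has a density bounded by $1$. So for fixed $\delta\in(0,1)$ and large $x$, the variable $w_x$ lies in any given interval of length $\delta x$ with probability at most $2\delta$. By Fubini's theorem and subadditivity, for every integer $M\ge1$,
\[
E\big[\WH V([w_x-\delta x,w_x])\big]\le2\delta\WH V(Mx)+\WH V(x)P(w_x>Mx)\le\big(2\delta M+P(w_x>Mx)\big)\WH V(x).
\]
Given $\ve\in(0,1)$, choose $M$ large and then $\delta$ small. Lemma~\ref{lem:occ}(ii) and \eqref{eq:kappa} give, for large $x$,
\[
(1-\ve)\,\ovl\kappa(x)V(y)\le\ovl O_x(y)\le\ovl\kappa(x)V(y),\qquad0<y\le\delta x .
\]
In particular $D(\delta)>0$, by \eqref{eq:mu}, \eqref{eq:kappa} and the subadditivity of $V$. For $s\in(0,1)$, both the upper and the lower limit of $V(sy)/V(y)$ as $y\to\infty$ therefore lie between $(1-\ve)D(s\delta)/D(\delta)$ and $(1-\ve)^{-1}D(s\delta)/D(\delta)$. As $\ve$ is arbitrary, the two limits agree. They are positive by subadditivity. So $V$ is regularly varying with an index $\beta\in[0,1]$.

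Finally, suppose that $\beta=1$. The Laplace--Stieltjes transforms of $V$ and $I$ are $1/\phi(\theta)$ and $\phi(\theta)/\theta$, so $I$ is slowly varying by Karamata's Tauberian theorem. Thus $xI'(x)\le2(I(x)-I(x/2))=o(I(x))$. Lemma~\ref{lem:occ}(i), \eqref{eq:chi} and \eqref{eq:I} then give
\[
\mu(x)\ovl\nu(x)\le CV(x)\ovl\nu_H(x)\le CxI'(x)/I(x)\to0,
\]
contrary to \eqref{eq:mu}. Hence $\beta<1$.\qed

\subsubsection{Proof of Theorem~\ref{thm:3}, (b) implies \eqref{eq:intro2}}
\emph{The case $\beta=0$.} Fix $\delta\in(0,1/2)$ and put $\eta(x)\doteq P(T(\delta x)<\WH T(x))$. The exit time $T(\delta x)\wedge\WH T(x)$ is at most the time of the first jump larger than $2x$, so its mean is at most $1/\ovl\nu(2x)$. Split according to whether the overshoot at $\delta x$ exceeds $Mx$. Lemma~\ref{lem:X} and the compensation formula give
\[
\eta(x)\le\frac{V([\delta x,(2M+1)x])}{V(Mx)}+\frac{\ovl\nu(Mx)}{\ovl\nu(2x)}\longrightarrow(2/M)^\alpha ,
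\]
because $V$ is slowly varying. Since $M$ is arbitrary, $\eta(x)\to0$.

By Lemma~\ref{lem:reg}(i), the definition of $r$ and \eqref{eq:comp},
\[
\frac{\mu(\delta x)}{\mu(x)}\le r(\delta x,(1-\delta)x)\le P\big(Z(\delta x)>(1-2\delta)x\big)+\eta(x)\le\mu(\delta x)\,\ovl\nu((1-2\delta)x)+\eta(x).
\]
So the function $\ell(x)\doteq1/(\mu(x)\ovl\nu(x))\ge1$ satisfies
\[
\ell(x)\le(1-2\delta)^{-\alpha}+o(1)+o(1)\,\ell(\delta x).
\]
It is locally bounded, so by induction over the intervals $[\delta^{-k},\delta^{-k-1}]$ it is bounded at infinity. Then $\limsup\ell(x)\le(1-2\delta)^{-\alpha}$, and letting $\delta\downarrow0$ gives $\mu(x)\ovl\nu(x)\to1$.

By \eqref{eq:comp2} it follows that $P(J(x)>sx)\to s^{-\alpha}$ for $s\ge1$. For $u\in(0,1)$, the same formula gives
\[
P(z(x)\le ux)\le P(J(x)\le x)+\frac{\ovl\nu(x)}{\ovl\nu(ux)-\ovl\nu(x)}\,P\big(z(x)\le ux<J(x)\le x\big)\longrightarrow0 .
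\]
Thus $z(x)/x\to1$ in probability, which proves \eqref{eq:intro2}.

\smallskip
\noindent\emph{The case $\beta>0$.} For $\beta\in(0,1)$ and $\WH\beta\in[0,1]$, let $\pi_{\beta,\WH\beta}$ be the law of $\xi(1)$ for the strictly stable process with exponent $(-\ii\theta)^\beta(\ii\theta)^{\WH\beta}$. Its index is $\alpha=\beta+\WH\beta$ and its positivity parameter is $\beta/\alpha$. By scaling and Section~\ref{sub:setting}, the level $1$ is a.s.\ ordinary for its reflected process. Weak convergence of L\'evy processes at time $1$ implies convergence in the Skorokhod topology \cite[Cor.~VII.3.6]{JS}, and the map \eqref{eq:Y} is continuous. Hence $\pi_{\beta,\WH\beta}$ is weakly continuous in $(\beta,\WH\beta)$, and Lemma~\ref{lem:app}(ii) gives $\xi(x)/x\Rightarrow\pi_{\beta,\WH\beta}$.

Suppose that $0<\WH\beta<1$ and $\alpha\ne1$. Kyprianou and Watson \cite[Thm.~5]{KW} showed that the mean occupation measure of the reflected stable process, started at $0$ and stopped on passing $1$, has the density $y^{\beta-1}(1-y)^{\WH\beta}/\Gamma(\alpha)$ on $(0,1)$. The L\'evy density on $(0,\infty)$ is $\pi^{-1}\Gamma(\alpha+1)\sin(\pi\beta)\,y^{-\alpha-1}$. So by \eqref{eq:comp}, $\pi_{\beta,\WH\beta}$ has the density \eqref{eq:density} on $(0,1)\times(0,\infty)$. This is the density of $(B,B(R-1))$, and in particular it has total mass $1$. The remaining values of $(\beta,\WH\beta)$ follow by continuity.\qed

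\appendix
\section{Proof of Lemma~\ref{lem:app}}\label{app}

\begin{proof}[Proof of (i)]
By \eqref{eq:root}, $\phi(\cdot-\gamma)$ is the exponent of an unkilled subordinator. It is non-lattice, and its L\'evy measure is $\Pi(\td y)\doteq\te{\gamma y}\nu_H(\td y)$. By \eqref{eq:vigon} and \eqref{eq:log},
\[
\Pi((x,\infty))\le\frac1{\WH\phi(\gamma)}\int_{(x,\infty)}\te{\gamma y}\nu(\td y)=O\Big(\frac{\log x}x\Big).
\]
In this appendix $F$ denotes the law of this subordinator at an independent exponential time of mean $1$. It is not carried by any $h\mathbb Z$, and $\sum_{k\ge1}F^{*k}(\td y)=\te{\gamma y}V(\td y)$. If the jumps larger than $x$ are removed, the second moment at that time is
\[
\int_{(0,x]}y^2\,\Pi(\td y)+2\Big(d_H+\int_{(0,x]}y\,\Pi(\td y)\Big)^2=O(x\log x).
\]
So Markov's inequality gives $\ovl F(x)\doteq1-F(x)=O((\log x)/x)$.

Let $(S_k)$ be a random walk with $S_0=0$ and step law $F$. Put $\omega(s)\doteq\te{-\gamma s}\I_{\{s>0\}}$ and $f(x)\doteq\sum_{k\ge0}E[\omega(S_k-x)]$ for $x\in\RR$. For $x\ge0$,
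\begin{equation}\label{eq:f}
f(x)=\te{\gamma x}p(x)/\phi(0)\qquad\text{and}\qquad f(x)=\int f(x-s)F(\td s).
\end{equation}
We must show that $f(x+y)/f(x)\to1$. Steps 2 and 3 below adapt classical arguments for ratio limit theorems, due to Chung and Erd\H os \cite{CE} and to Garsia, Orey and Rodemich \cite{GOR}. The logarithm in \eqref{eq:log} matters in Step 1.

\smallskip
\noindent\emph{Step 1: $f(x)\ge x^{-o(1)}$.}
Let $f_*(x)\doteq\inf_{[0,x]}f>0$ and $m(x)\doteq\int_{[0,x]}sF(\td s)$. Take $x$ large and $y\in(x,2x]$, and let $L$ be the first $k$ with $y-S_k\le x$. By \eqref{eq:f} and Fatou's lemma,
\[
f(y)\ge E[f(y-S_L)]\ge f_*(x)\,P(\text{the first $L$ steps are at most }x)=f_*(x)\,\widetilde E[F(x)^L],
\]
where under $\widetilde E$ the steps are conditioned to be at most $x$. Wald's identity gives $\widetilde E[L]\le2xF(x)/m(x)$. By Jensen's inequality and $-s\log s\le1-s$,
\[
f_*(2x)\ge f_*(x)\exp\big(-2x\ovl F(x)/m(x)\big).
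\]
Put $a_j\doteq2^j\ovl F(2^j)\le C_1j$, $m_j\doteq m(2^j)=O(j^2)$ and $b_j\doteq a_j/m_j$. It suffices to prove that $\Sigma_n\doteq\sum_{j=j_0}^nb_j=o(n)$, a statement that does not depend on the large integer $j_0$. If $F$ has a finite mean, then $\sum_ja_j<\infty$ and we are done. So let $m_j\uparrow\infty$.

Note that $m_{j+1}-m_j\ge a_j-a_{j+1}/2$. If $m_{j+1}\le\frac32m_j$, this gives
\[
b_j\le\Big(\frac{m_{j+1}}{m_j}-1\Big)+\frac{a_{j+1}}{2m_j}\le\frac32\log\frac{m_{j+1}}{m_j}+\frac34b_{j+1}.
\]
Along the other indices in $[j_0,n]$, the sequence $m_j$ grows at least by the factor $3/2$ from each to the next. So those indices contribute at most $3C_1n/m_{j_0}$ to $\Sigma_n$. Altogether,
\[
\frac14\Sigma_n\le\frac32\log\frac{m_{n+1}}{m_{j_0}}+\frac{4C_1(n+1)}{m_{j_0}}.
\]
Hence $\limsup\Sigma_n/n\le16C_1/m_{j_0}$, and we let $j_0\to\infty$.

\smallskip
\noindent\emph{Step 2: large steps are negligible in \eqref{eq:f}.}
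Let $\ve>0$, and take $M$ with $\ovl F(M)\le\ve/2$. Let $B_k$ be the number of steps larger than $M$ among the first $k$. Hoeffding's inequality gives $P(B_k>\ve k)\le\te{-k\ve^2/2}$, and $P(S_k>x)\le k\ovl F(x/k)$. By exchangeability,
\begin{align*}
\int_{(M,\infty)}f(x-s)F(\td s)&=\sum_{k\ge1}E\Big[\omega(S_k-x)\frac{B_k}k\Big]\\
&\le\ve f(x)+\sum_{k\le\log^2x}k\ovl F(x/k)+\sum_{k>\log^2x}\te{-k\ve^2/2}.
\end{align*}
The last two sums are at most $x^{-1+o(1)}$, which is $o(f(x))$ by Step 1.

\smallskip
\noindent\emph{Step 3: conclusion.}
By the strong Markov property, $p(x)p(y)\le p(x+y)\le p(x)$ for $x,y\ge0$. By Helly's theorem, every sequence tending to infinity therefore has a subsequence $(x_n)$ along which $f(x_n+y)/f(x_n)\to f_\infty(y)$ for all $y\in\RR$, with locally bounded convergence. Here $f_\infty(0)=1$ and $\te{-\gamma y}f_\infty(y)$ is non-increasing. By \eqref{eq:f} and Step 2, $f_\infty=f_\infty*F$ on $\RR$.

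Deny's theorem \cite{Deny} states that, if the support of $F$ generates a dense subgroup of $\RR$, every non-negative Radon measure invariant under convolution with $F$ is a mixture of the measures $\te{\theta y}\td y$ with $\int\te{-\theta s}F(\td s)=1$. As $F$ is a probability law on $[0,\infty)$, only $\theta=0$ is possible. So $f_\infty$ is constant almost everywhere, and monotonicity gives $f_\infty\equiv1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $V$ is unbounded, $\phi(0)=0$. By Karamata's Tauberian theorem and the monotone density theorem, $\ovl\nu_H$ is regularly varying with index $-\beta$. Define measures $\rho_x$ on $[0,\infty)$ by $\rho_x([0,s])\doteq\WH V(xs)\ovl\nu(x)/\ovl\nu_H(x)$. By \eqref{eq:vigon},
\[
\int\frac{\ovl\nu(x(y+s))}{\ovl\nu(x)}\,\rho_x(\td s)=\frac{\ovl\nu_H(xy)}{\ovl\nu_H(x)}\longrightarrow y^{-\beta},\qquad y>0 .
\]
In particular the $\rho_x$ are locally bounded as $x\to\infty$. For $s>M\ge1$ we have $\ovl\nu(x(y+s))\le C\ovl\nu(2xs)\le C\ovl\nu(x(M+s))$. So the upper limit of the integral over $(M,\infty)$ is at most $CM^{-\beta}$. Hence every vague limit point $\rho$ satisfies $\int(y+s)^{-\alpha}\rho(\td s)=y^{-\beta}$ for all $y>0$. Writing both sides as Laplace transforms in $y$, we find
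\[
\int\te{-\theta s}\rho(\td s)=\frac{\Gamma(\alpha)}{\Gamma(\beta)}\,\theta^{\beta-\alpha},\qquad\theta>0 .
\]
Thus $\WH\beta=\alpha-\beta\ge0$, the limit $\rho$ is unique, and $\rho([0,s])$ is a positive multiple of $s^{\WH\beta}$ for $s>0$. So $\WH V$ is regularly varying with index $\WH\beta$, and $\WH\beta\le1$ by subadditivity.

Put $\phi_x(\theta)\doteq\phi(\theta/x)/\phi(1/x)$, define $\WH\phi_x$ likewise, and let $t_x\doteq1/(\phi(1/x)\WH\phi(1/x))$. The characteristic exponent of $X(t_x)/x$ is $\psi_x(\theta)=\phi_x(-\ii\theta)\WH\phi_x(\ii\theta)$. By Karamata's theorem, $\phi_x(\theta)\to\theta^\beta$ and $\WH\phi_x(\theta)\to\theta^{\WH\beta}$ for $\theta>0$. The first limit is the exponent of an unkilled subordinator, so $\phi_x(-\ii\theta)\to(-\ii\theta)^\beta$ locally uniformly on $\RR$. If $\WH\beta>0$, the same applies to $\WH\phi_x$ and the proof is complete.

Let $\WH\beta=0$. The L\'evy--Khintchine formula and $\WH\phi_x(1)=1$ give $|\WH\phi_x(\theta)|\le4(1+|\theta|)$ for $\operatorname{Re}\theta\ge0$. Hence $\limsup_x\sup_{|\theta|\le\ve}|\psi_x(\theta)|\le8\ve^\beta$ for $\ve\le1$, and the laws of $X(t_x)/x$ are tight as $x\to\infty$. Along a weakly convergent subsequence, $\psi_x$ converges to a continuous function $\psi$. So $\WH\phi_x(\ii\theta)\to\psi(\theta)/(-\ii\theta)^\beta$ for real $\theta\ne0$.

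The functions $(\WH\phi_x(\theta)-1)/(1+\theta)$ are analytic and uniformly bounded in the right half-plane, and they tend to $0$ there by Vitali's theorem. They are the Poisson integrals of their boundary values. By dominated convergence, the pointwise limit of these boundary values has Poisson integral $0$, so it vanishes almost everywhere. Therefore $\psi(\theta)=(-\ii\theta)^\beta$, as required.
\end{proof}

\end{document}
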